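\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\St}{St}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\p}{\mathfrak p}
\newcommand{\oo}{\mathfrak o}
\newcommand{\fN}{\mathfrak N}
\newcommand{\fM}{\mathfrak M}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\one}{\mathbf 1}
\newcommand{\new}{\mathrm{new}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\begin{document}

\title[New forms on $\GL(n)$]{Hecke algebras, an Atkin--Lehner operator and new forms on $\GL(n)$}
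\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $n\ge2$ and every number field, level and central character, we describe the new forms on $\GL(n)$ as a common eigenspace of explicit Hecke operators at the primes dividing the level. The main tool is a unitary Hecke operator which generalizes the Atkin--Lehner involution and acts on a new vector by the root number. We also find the least number of Hecke operators of finite spectrum that such a description needs. If $\p^m$ exactly divides the level and the central character has conductor exponent $a<m$ at $\p$, this number is $\lceil n/\min(3,m,m-a+1)\rceil$. In particular we determine when the Hecke algebra contains a projection onto the new forms. Finally we split the old space into isometric copies of new spaces, each of which is again a common eigenspace.
\end{abstract}
\maketitle

\section{Introduction}

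Atkin and Lehner \cite{AL} defined the new forms on $\Gamma_0(N)$ by orthogonality to the forms of lower level, and Li \cite{Li} showed that they can be recognized by the vanishing of certain traces. Baruch and Purkait \cite{BP} proved that the new space is a common eigenspace of two Hecke operators for each prime $p\mid N$. Each of the two satisfies a quadratic equation, and the Atkin--Lehner involution conjugates one into the other. Karameris \cite{Ka} extended their theorem to forms with character. When $p^3\mid N$, Nelson \cite{Ne} found a single element of the $p$-adic Hecke algebra which projects onto the new vectors, and he raised the problem of extending his work to $\GL(n)$. In this paper we prove the theorem of Baruch and Purkait for $\GL(n)$ over any number field, and we find the exact number of operators that it requires. It turns out that a projection like Nelson's exists for $\GL(3)$ at cubefull levels with trivial character, while for $n\ge4$ it exists only when every form is new at the prime in question.

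The local theory of new vectors is due to Casselman \cite{Ca} for $\GL(2)$ and to Jacquet, Piatetski-Shapiro and Shalika \cite{JPSS} for $\GL(n)$. Reeder \cite{Re} showed that $n$ level raising maps generate the old vectors, so the new vectors are the common kernel of the $n$ adjoint maps. Two of these amount to averages over larger compact groups, and for $n=2$ they give the operators of \cite{BP}. The other $n-2$ are not defined by such averages. Moreover, the usual Atkin--Lehner involution in higher rank (see \cite{DG}) involves $g\mapsto{}^tg^{-1}$ and is not a Hecke operator. We will construct a substitute $W$ inside the Hecke algebra, by applying the Fourier transform to the $p$-adic spherical harmonics studied by Humphries \cite{Hu}. The main point is a relation which shows that $W$ carries each of Reeder's conditions to the next one. To reduce the number of operators we will realize the old vectors as an exterior power of a space of rational functions. To see that it cannot be reduced further we will follow the rank of an idempotent through a family of induced representations.

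\section{The main results}\label{sec:main}

Let $F$ be a number field, let $n\ge2$, and fix a unitary idele class character $\omega$. For a nonzero integral ideal $\fN$, let $K_1(\fN)\subset\GL_n(\widehat{\mathcal O}_F)$ be the group of matrices with last row congruent to $(0,\dots,0,1)$ modulo $\fN$. The space of cusp forms of level $\fN$ and central character $\omega$ is
\begin{equation}\label{eq:global}
\cA(\fN)=\bigoplus_\Pi\Pi^{K_1(\fN)},
\end{equation}
where $\Pi$ runs over the cuspidal automorphic representations of $\GL_n(\mathbb A_F)$ with central character $\omega$. The new space $\cA^{\new}(\fN)$ is the sum of the terms for which $\Pi$ has conductor $\fN$.

Let $\p$ be a prime with $\p^m\|\fN$, $m\ge1$. A form is \emph{$\p$-new} if it lies in the sum of the terms for which $\Pi_\p$ has conductor exponent $m$. Thus a form is new if and only if it is $\p$-new for every $\p\mid\fN$.

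Let $\oo$ be the ring of integers of $F_\p$, $\varpi$ a uniformizer, $q=|\oo/\p|$, and $\psi$ an additive character of conductor $\oo$. Put $G=\GL_n(F_\p)$, $K=\GL_n(\oo)$ and
\[
d=\diag(1,\dots,1,\varpi),\qquad t_i=\diag(\varpi I_i,I_{n-i})\quad(0\le i\le n-1).
\]
Integrals over compact groups are taken with total mass one. Let $e_j$ be the average over the local group $K_1(\p^j)\subset K$, where $K_1(\p^0)=K$. The Hecke algebra $\cH_m=H(G/\!/K_1(\p^m))$ has identity $e_m$ and acts on $\cA(\fN)$ by right translation. We define
\begin{align*}
R_j&=q^{nj/2}(1-q^{-n})\int_K\psi(\varpi^{-j}k_{nn})\,k^{-1}\,dk\qquad(j\ge1),\\
W=W_m&=d^m\Big(e_0+\sum_{j=1}^mR_j(e_j-e_{j-1})\Big).
\end{align*}
We will see that $W$ is a unitary element of $\cH_m$. We also define
\[
S=e_{m-1},\qquad S_k=W^kSW^{-k}\quad(k\in\Z),\qquad U=e_mt_1e_m .
\]
So $S$ is the normalized trace to level $\fN\p^{-1}$, each $S_k$ is an orthogonal projection, and $U$ is a multiple of the usual operator $U_\p$.

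\begin{thm}\label{thm:1}
The operator $W$ is unitary. If $\Pi_\p$ has conductor exponent $m$, then $W$ acts on $\Pi^{K_1(\fN)}$ by the root number $\epsilon(\frac12,\Pi_\p,\psi)$. For $f\in\cA(\fN)$ the following are equivalent:
\begin{enumerate}
\item $f$ is $\p$-new;
\item $S_kf=0$ for $0\le k\le n-1$;
\item $SU^kf=0$ for $0\le k\le n-1$.
\end{enumerate}
In particular $\cA^{\new}(\fN)$ is the intersection of the $0$ eigenspaces of the operators $S_0,\dots,S_{n-1}$ attached to the primes dividing $\fN$.
\end{thm}

\begin{remark}\label{rem:classical}
Let $n=2$, $F=\Q$ and $\omega=1$. Then $W$ is the Atkin--Lehner involution, and the last assertion, restricted to holomorphic forms, is \cite[Theorem 3]{BP}. The dictionary is given in Section~\ref{sec:global}.
\end{remark}

The single operator $S_0+\dots+S_{n-1}$ also has the $\p$-new forms as its kernel, but its other eigenvalues can vary with the form. The operators of \cite{BP,Ka,Ne} satisfy fixed equations, and we shall count operators of this kind. Fix $\p$, $m$ and $\omega$. We say that $X\in\cH_m$ has \emph{finite spectrum} if one nonzero polynomial with simple roots annihilates $X$ on $\cA(\fN)$ for every $\fN$ with $\p^m\|\fN$.

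Let $a$ be the conductor exponent of $\omega_\p$. If $a\ge m$ then every form in $\cA(\fN)$ is $\p$-new. For $a<m$ put
\[
\mu=\min(3,\,m,\,m-a+1),\qquad
A=\begin{cases}
S&\text{if }\mu=1,\\
S+S_1&\text{if }\mu=2,\\
S+(1-S)(S_{-1}+S_1)(1-S)&\text{if }\mu=3,
\end{cases}
\]
and let $\Sigma=\{0,1,2\}\cup\{1\pm q^{-t/2}:t=n-2,\,n-1,\,n\}$.

\begin{thm}\label{thm:2}
Let $a<m$.
\begin{enumerate}
\item The operator $A$ is self-adjoint of finite spectrum, with eigenvalues in $\Sigma$. The space of $\p$-new forms is the common kernel of the operators
\[
W^{\mu j}AW^{-\mu j},\qquad 0\le j<\lceil n/\mu\rceil.
\]
\item Let $X_1,\dots,X_N\in\cH_m$ have finite spectrum, and let $\lambda_1,\dots,\lambda_N\in\C$. Suppose that for every $\fN$ with $\p^m\|\fN$ the space of $\p$-new forms in $\cA(\fN)$ is $\bigcap_i\ker(X_i-\lambda_i)$. Then $N\ge\lceil n/\mu\rceil$.
\end{enumerate}
\end{thm}

For trivial character the least number of operators is therefore $n$, $\lceil n/2\rceil$ or $\lceil n/3\rceil$ according as $m=1$, $m=2$ or $m\ge3$. For $n=2$, the two operators of \cite{BP} can be replaced by one of finite spectrum exactly when $p^2$ divides the level.

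\begin{cor}\label{cor:proj}
Let $a<m$. Some element of $\cH_m$ projects $\cA(\fN)$ onto its $\p$-new subspace for every $\fN$ with $\p^m\|\fN$ if and only if
\[
n=2\text{ and }m\ge2,\qquad\text{or}\qquad n=3,\ m\ge3\text{ and }a\le m-2.
\]
In these cases $\prod_{0\ne\lambda\in\Sigma}(1-A/\lambda)$ is the orthogonal projection.
\end{cor}

The operators $W_j$ also produce the old forms. For $0\le c\le m$ consider
\begin{equation}\label{eq:words}
W_m^{k_m}W_{m-1}^{k_{m-1}}\cdots W_{c+1}^{k_{c+1}}e_c,\qquad k_j\ge0,\quad k_{c+1}+\dots+k_m\le n-1.
\end{equation}
For $\fM\mid\fN$, let $\mathcal B(\fM,\fN)$ be the family of products having one factor \eqref{eq:words} for each $\p\mid\fN$, where $\p^c\|\fM$ and $\p^m\|\fN$.

\begin{thm}\label{thm:3}
Each $B\in\mathcal B(\fM,\fN)$ is an isometry of $\cA(\fM)$ into $\cA(\fN)$, and there is a direct sum decomposition
\[
\cA(\fN)=\bigoplus_{\fM\mid\fN}\ \bigoplus_{B\in\mathcal B(\fM,\fN)}B\,\cA^{\new}(\fM).
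\]
Every summand is the common kernel of explicit orthogonal projections in the local Hecke algebras, at most $n$ for each prime dividing $\fN$.
\end{thm}

\section{$p$-adic Hecke algebras and an Atkin--Lehner operator}

In this section we establish the relations satisfied by $W$ and compute the action of our operators on generic representations.

Let $V$ be a smooth representation of $G$. Put $V_j=e_jV$ and $V_j^\circ=(e_j-e_{j-1})V$, with $e_{-1}=0$. Then $V_m=\bigoplus_{j\le m}V_j^\circ$, and the sum is orthogonal if $V$ is unitary. We write $e_j'$, $V_j'$ and $V_j'^{\,\circ}$ for the same objects formed with the transposes of the groups $K_1(\p^j)$. A look at the matrix entries gives
\begin{equation}\label{eq:conj}
d^je_j'd^{-j}=e_j.
\end{equation}

\subsection{The operator $W$}
Let $L$ and $L'$ be the lattices of integral row and column vectors of length $n$, each of volume one. Put $x_0=(0,\dots,0,1)$ and $y_0={}^tx_0$. We consider locally constant, compactly supported, $V$-valued functions $\Phi$ of a row vector and $\Psi$ of a column vector. The group $G$ acts on them by
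\[
(g\Phi)(x)=g\,\Phi(xg),\qquad(g\Psi)(y)=g\,\Psi(g^{-1}y).
\]
Let $\Av_j$ denote averaging over the cosets of $\p^jL$, or of $\p^jL'$. The Fourier transform
\[
\cF_j\Phi(y)=q^{nj/2}\int\Phi(x)\psi(\varpi^{-j}xy)\,dx
\]
is bijective, and it is isometric if $V$ is unitary. Writing $1_Y$ for the characteristic function of a set $Y$, we have
\begin{equation}\label{eq:fourier}
\cF_j\,g=|\det g|^{-1}g\,\cF_j,\qquad \cF_j\Av_i=1_{\p^{j-i}L'}\,\cF_j,\qquad \cF_j\,1_L=\Av_j\cF_j.
\end{equation}

Call a function \emph{primitive} if it is fixed by $K$ and supported on $L\setminus\p L=x_0K$, or on $L'\setminus\p L'=Ky_0$. The primitive functions are
\[
\Phi_v(x_0k)=k^{-1}v\quad\Big(v\in\bigcup_jV_j\Big),\qquad
\Psi_v(ky_0)=kv\quad\Big(v\in\bigcup_jV_j'\Big).
\]
For $j\ge1$ the group $K_1(\p^j)$ acts transitively on $x_0+\p^jL$, and $x_0K$ has volume $1-q^{-n}$. Hence
\begin{equation}\label{eq:av}
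\Av_j\Phi_v=\Phi_{e_jv}\quad(j\ge1),\qquad \Av_0\Phi_v=(1-q^{-n})\,1_L\cdot e_0v.
\end{equation}
The same holds for $\Psi_v$, with $e_j'$ and $L'$.

\begin{lem}\label{lem:R}
Let $j\ge1$. The function $\cF_j\Phi_v$ is primitive if and only if $v\in V_j^\circ$, and then $\cF_j\Phi_v=\Psi_{R_jv}$. The map $R_j$ is a bijection from $V_j^\circ$ to $V_j'^{\,\circ}$, and it is isometric if $V$ is unitary.
\end{lem}
\begin{proof}
By \eqref{eq:fourier}, $\cF_j\Phi_v$ is fixed by $K$, and it is supported on $L'\setminus\p L'$ if and only if $\Av_j\Phi_v=\Phi_v$ and $\Av_{j-1}\Phi_v=0$. By \eqref{eq:av} this says that $v\in V_j^\circ$. Its value at $y_0$ is $R_jv$. In the same way $\cF_j^{-1}\Psi_w$ is primitive if and only if $w\in V_j'^{\,\circ}$, which gives the bijection. The last claim holds because $\Phi_v$ and $\Psi_w$ have squared norms $(1-q^{-n})\|v\|^2$ and $(1-q^{-n})\|w\|^2$.
\end{proof}

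Put $R_0=1$ and $W_0=e_0$.

\begin{prop}\label{prop:W}
We have $W_m\in\cH_m$ and $W_m^*W_m=W_mW_m^*=e_m$. On $V_{m-1}$ we have $W_m=dW_{m-1}$. If $V$ is unitary, then $S_1$ is the orthogonal projection of $V_m$ onto $dV_{m-1}$.
\end{prop}
\begin{proof}
By Lemma~\ref{lem:R} and \eqref{eq:conj}, $W_m$ is a bijection $V_m\to V_m'\to V_m$, isometric if $V$ is unitary. Also $W_m=W_me_m$. Taking $V=C_c^\infty(G)$ with its $L^2$ inner product gives the first claim. The second is clear from the definition. It gives $W_mV_{m-1}=dV_{m-1}$, and the third follows.
\end{proof}

When there is no character, $W$ is essentially given by one double coset.

\begin{prop}\label{prop:coset}
Suppose that the scalars $\oo^\times$ act trivially on $V$, and let $w_m=\left(\begin{smallmatrix}0&I_{n-1}\\ \varpi^m&0\end{smallmatrix}\right)$. On the kernel $V_m^\circ$ of $S$ we have
\[
W=q^{m(n-2)/2}\,\frac{1-q^{1-n}}{1-q^{-1}}\;e_mw_m.
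\]
If $n=2$, then $W=w_m$ on all of $V_m$.
\end{prop}
\begin{proof}
Let $v\in V_j^\circ$ with $j\ge1$. Then $R_jv=q^{-nj/2}\sum_x\Phi_v(x)\psi(\varpi^{-j}x_n)$, where $x$ runs over $L/\p^jL$. As $\Phi_v$ is invariant under $\oo^\times$, we may replace $\psi(\varpi^{-j}x_n)$ by its average over $\oo^\times$, which is $(q1_{\p^j}-1_{\p^{j-1}})(x_n)/(q-1)$. The second term contributes nothing, since $\Av_{j-1}\Phi_v=0$. There are $q^{j(n-1)}(1-q^{1-n})$ classes $x\notin\p L$ with $x_n\in\p^j$, and they form the orbit of $x_0w_0^{-1}$ under the transpose of $K_1(\p^j)$. Therefore
\[
R_jv=q^{j(n-2)/2}\,\frac{1-q^{1-n}}{1-q^{-1}}\;e_j'w_0v.
\]
Take $j=m$ and use \eqref{eq:conj} and $d^mw_0=w_m$. If $n=2$, then $w_0V_j=V_j'$, so $R_j=w_0$ on $V_j^\circ$ for every $j\ge0$.
\end{proof}

\subsection{Level raising and level lowering}
We embed $\GL_{n-1}$ in the upper left corner of $\GL_n$. For $0\le i\le n-1$ and $m\ge1$ put
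\[
\eta_i=\int_{\GL_{n-1}(\oo)}k\,t_i^{-1}\,dk,\qquad \delta_i=e_{m-1}t_i\colon V_m\to V_{m-1}.
\]
The $\eta_i$ are Reeder's operators, up to scalars, and $\delta_0=S$. If $v\in V_{m-1}$, then $t_i^{-1}v$ is fixed by the three groups
\[
\begin{pmatrix}I_{n-1}&\oo\\0&1\end{pmatrix},\qquad
\begin{pmatrix}I_{n-1}&0\\\p^m&1\end{pmatrix},\qquad
\begin{pmatrix}I_{n-1}&0\\0&1+\p^m\end{pmatrix}.
\]
They are normalized by $\GL_{n-1}(\oo)$, and together with it they generate $K_1(\p^m)$. So $\eta_iv$ lies in $V_m$ and equals $e_mt_i^{-1}v$. In particular, if $V$ is unitary then $\delta_i$ is the adjoint of $\eta_i\colon V_{m-1}\to V_m$.

The following relation is the key step.

\begin{prop}\label{prop:key}
Let $v\in V_m$ satisfy $Sv=0$, and let $1\le i\le n-1$. Then
\[
(q^i-1)\,\delta_{i-1}W_mv=q^{n/2}(1-q^{i-n})\,W_{m-1}\delta_iv.
\]
\end{prop}
\begin{proof}
Put $v'=R_mv$, so that $\cF_m\Phi_v=\Psi_{v'}$ and $W_mv=d^mv'$. Let $T=\int_Kk\,t_i\,dk$, acting on functions. The function $T\Phi_v$ vanishes on $\p L$, and $T\Psi_{v'}$ vanishes on $\p^2L'$. So
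\[
\Phi(x)=1_L(x)\,(T\Phi_v)(x),\qquad \Psi(y)=1_{L'}(y)\,(T\Psi_{v'})(\varpi y)
\]
are primitive. By \eqref{eq:fourier} we have $\cF_m\Av_{m-1}\Phi=q^i\Av_m(1_{\p L'}T\Psi_{v'})$. Evaluating at $\varpi y$ gives
\begin{equation}\label{eq:step}
q^{n/2}\,\cF_{m-1}\Av_{m-1}\Phi=q^i\Av_{m-1}\Psi.
\end{equation}
We now compute both sides.

We have $\Phi(x_0)=\int_Kkt_i\,\Phi_v(x_0kt_i)\,dk$. The integrand vanishes unless one of the last $n-i$ entries of $x_0k$ is a unit. In that case $x_0k=x_0b$ for some $b\in K$ which is block lower triangular of type $(i,n-i)$. Then $b'=t_i^{-1}bt_i$ lies in $K$, and $k=k_1b$ with $x_0k_1=x_0$. The integrand is $k_1t_ib'\,\Phi_v(x_0b')=k_1t_iv$. Since $e_{m-1}k_1=e_{m-1}$,
\[
e_{m-1}\Phi(x_0)=\frac{1-q^{i-n}}{1-q^{-n}}\,\delta_iv.
\]

In $T\Psi_{v'}$ we may replace $t_i$ by $t=t_{i-1}d$, which is conjugate to it by a permutation matrix. Thus $\Psi(y_0)=\int_Kkt\,\Psi_{v'}(\varpi t^{-1}k^{-1}y_0)\,dk$. The integrand vanishes unless $k^{-1}y_0$ has a unit entry at one of the $i$ places in $I=\{1,\dots,i-1,n\}$. In that case $k^{-1}y_0=by_0$ for some $b\in K$ whose entries with row in $I$ and column outside $I$ are zero. Then $b'=t^{-1}bt$ lies in $K$, and $k=k_1b^{-1}$ with $k_1y_0=y_0$. Since $\varpi t^{-1}y_0=y_0$, the integrand is $k_1b^{-1}t\,\Psi_{v'}(b'y_0)=k_1tv'$. Hence
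\[
e_{m-1}'\Psi(y_0)=\frac{1-q^{-i}}{1-q^{-n}}\,w,\qquad\text{where }w=e_{m-1}'tv'.
\]

If $m\ge2$, then by \eqref{eq:av} equation \eqref{eq:step} becomes
\[
q^{n/2}(1-q^{i-n})\,\cF_{m-1}\Phi_{\delta_iv}=(q^i-1)\Psi_w.
\]
Lemma~\ref{lem:R} now shows that $\delta_iv\in V_{m-1}^\circ$ and that
\[
q^{n/2}(1-q^{i-n})\,R_{m-1}\delta_iv=(q^i-1)\,w.
\]
If $m=1$, the same conclusions follow from the second formula in \eqref{eq:av} and $\cF_0(1_L)=1_{L'}$. Finally apply $d^{m-1}$, and note that $d^{m-1}w=e_{m-1}t_{i-1}d^mv'=\delta_{i-1}W_mv$ by \eqref{eq:conj}.
\end{proof}

\begin{cor}\label{cor:kernels}
For every smooth $V$ and $1\le k\le n$ we have, inside $V_m$,
\[
\bigcap_{i=0}^{k-1}\ker\delta_i=\bigcap_{i=0}^{k-1}\ker(SW^i).
\]
\end{cor}
\begin{proof}
The operator $W_{m-1}$ is injective on $V_{m-1}$. So by Proposition~\ref{prop:key}, $v$ lies in the left side if and only if $Sv=0$ and $\delta_iWv=0$ for $0\le i\le k-2$. Now use induction on $k$.
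\end{proof}

\subsection{Generic representations having a $K_1(\p^m)$ fixed vector}\label{sec:generic}
Let $(\pi,V)$ be irreducible, unitary and generic, with conductor exponent $c$. Put $r=n-1$, and write
\[
L(s+\tfrac12,\pi)^{-1}=D(q^{-s}),\qquad D(z)=\prod_{i=1}^{\ell}(1-\alpha_iz).
\]
Here $0<|\alpha_i|<1$, by the classification of unitary representations \cite{Ta}. Let $\xi_v$ be the $\psi$-Whittaker function of $v\in V$, restricted to $\GL_r(F_\p)$. Let $\xi_z^0$ be the spherical $\bar\psi$-Whittaker function on $\GL_r(F_\p)$ with Satake parameters $z=(z_1,\dots,z_r)$ and value $1$ at the identity. Put $Z(v,z)=\int\xi_v\,\xi_z^0$. The integral is over the quotient of $\GL_r(F_\p)$ by the upper unitriangular group, with the image of $\GL_r(\oo)$ of volume one. We use the following known results.
\begin{enumerate}
\item[(F1)] We have $V_j=0$ for $j<c$ and $\dim V_j=\binom{j-c+r}{r}$ for $j\ge c$. Also $\epsilon(s,\pi,\psi)=\epsilon(\frac12,\pi,\psi)q^{c(1/2-s)}$ \cite{JPSS,Ja,Re}.
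\item[(F2)] A generator $v_0$ of $V_c$ satisfies $Z(v_0,z)=\prod_jD(z_j)^{-1}$ \cite{JPSS,Ja,Ma}.
\item[(F3)] The invariant inner product can be normalized so that $\|v\|^2=\int|\xi_v|^2$ \cite{Be}.
\end{enumerate}

Let $H^2$ be the Hardy space of the unit disc, with orthonormal basis $1,z,z^2,\dots$. We identify $f_1\wedge\dots\wedge f_r$, in the Hilbert space $\bigwedge^rH^2$, with the function $\det(f_i(z_j))$. Let $\sigma_i$ be the $i$-th elementary symmetric function of $z_1,\dots,z_r$. For $j\ge c$ put
\[
\cK_j=\{P/D:\ P\in\C[z],\ \deg P<j-c+r\}\subset H^2.
\]

\begin{prop}\label{prop:model}
The map $v\mapsto Z(v,z)\prod_{i<k}(z_i-z_k)$ is an isometry of $V_j$ onto $\bigwedge^r\cK_j$ for every $j\ge c$. It takes $\eta_i$ to multiplication by $\kappa_i\sigma_i$, where $\kappa_i>0$ and
\[
\kappa_1=q^{(n-2)/2}\,\frac{q-1}{q^{n-1}-1}.
\]
Moreover, as shown by Reeder, $V_j=\sum_{i=0}^{r}\eta_iV_{j-1}$ for $j>c$.
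\end{prop}
\begin{proof}
For $v\in V_j$, the value $\xi_v(\varpi^\lambda)$ is zero unless $\lambda_1\ge\dots\ge\lambda_r\ge0$. Put $v_\lambda=\Delta(\varpi^\lambda)^{-1/2}\xi_v(\varpi^\lambda)$, where $\Delta$ is the modulus character of the Borel subgroup of $\GL_r$. The Iwasawa decomposition and (F3) give $\|v\|^2=\sum|v_\lambda|^2$. By Shintani's formula \cite{Sh}, $\Delta(\varpi^\lambda)^{-1/2}\xi_z^0(\varpi^\lambda)$ is the Schur polynomial $s_\lambda(z)$. So the image of $v$ is
\[
\sum_\lambda v_\lambda\;z^{\lambda_1+r-1}\wedge z^{\lambda_2+r-2}\wedge\dots\wedge z^{\lambda_r},
\]
and the map is isometric.

The double coset of $t_i$ modulo $\GL_r(\oo)$ consists of $\binom ri_q$ single cosets, and its characteristic function acts on $\xi_z^0$ by $q^{i(r-i)/2}\sigma_i$. A change of variables therefore gives $Z(\eta_iv,z)=\kappa_i\sigma_iZ(v,z)$ with $\kappa_i=q^{i(r-i)/2}/\binom ri_q$.

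The monomials of degree at most $j-c$ in $\sigma_1,\dots,\sigma_r$ are a basis of the symmetric polynomials of degree at most $j-c$ in each variable. By (F2), the monomials of degree $j-c$ in $\eta_0,\dots,\eta_r$, applied to $v_0$, thus map to a basis of $\bigwedge^r\cK_j$. By (F1) they span $V_j$.
\end{proof}

From now on we identify $V_j$ with $\bigwedge^r\cK_j$. For a unit vector $x$ in a Hilbert space, let $N_x$ be the derivation of the exterior algebra which extends the orthogonal projection onto $\C x$. An orthonormal basis containing $x$ shows that $1-N_x$ is the orthogonal projection onto $\bigwedge(x^\perp)$, and that
\begin{equation}\label{eq:wedge}
\langle(1-N_x)\phi,\phi\rangle=\|x\wedge\phi\|^2.
\end{equation}
Let $\partial f=(f-f(0))/z$ be the adjoint of multiplication by $z$ on $H^2$, and extend $\partial$ to the exterior algebra as a derivation. Let $\one\in H^2$ be the constant function, and put
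\[
\Theta(z)=\prod_{i=1}^{\ell}\frac{z-\bar\alpha_i}{1-\alpha_iz},\qquad h=m-c+r-\ell.
\]

\begin{lem}\label{lem:ops}
Let $m>c$, and let $u$ be a unit vector of $\cK_m$ orthogonal to $\cK_{m-1}$.
\begin{enumerate}
\item We have $\partial\cK_m\subset\cK_m$. On $V_m$ we have $S=1-N_u$ and $U=\kappa_1\partial$.
\item If $h\ge1$, then $\one\in\cK_m$ and $S_1=1-N_{\one}$, and we may take $u=z^{h-1}\Theta$.
\end{enumerate}
\end{lem}
\begin{proof}
We have $\partial(P/D)=(P-P(0)D)/(zD)$ and $\ell\le n\le\dim\cK_m$, so $\partial$ preserves $\cK_m$. The operator $S$ is the orthogonal projection onto $\bigwedge^r\cK_{m-1}$. For $v,w\in V_m$ we have $\langle Uv,w\rangle=\langle v,\eta_1w\rangle$, and multiplication by $\sigma_1$ is the derivation extending multiplication by $z$. This proves (1).

Let $h\ge1$. Then $\one=D/D$ lies in $\cK_m$, and it is orthogonal to the hyperplane $z\cK_{m-1}$. Since $d$ acts as a scalar multiple of $\eta_r$, we have $dV_{m-1}=\bigwedge^r(z\cK_{m-1})$. So $S_1=1-N_\one$ by Proposition~\ref{prop:W}. Next, $z^{h-1}\Theta$ lies in $\cK_m$ and has modulus one on the unit circle. The inner product $\langle P/D,z^{h-1}\Theta\rangle$ is the mean over the circle of
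\[
\frac{P(z)}{z^{h-1}\prod_i(z-\bar\alpha_i)}.
\]
If $P/D\in\cK_{m-1}$, this function is holomorphic for $|z|\ge1$ and vanishes at infinity, so the mean is zero.
\end{proof}

The last computation is the classical one for Bernstein--Szeg\H{o} polynomials; see \cite{DMR} for their analogues in several variables.

We finish with the eigenvalue of $W$ on a new vector. A formula for the epsilon factor in terms of Hecke eigenvalues was obtained earlier by Kondo and Yasuda \cite[Theorem 5.1]{KY}. We give a short proof in our normalization.

\begin{prop}\label{prop:eps}
If $c=m\ge1$, then $W$ acts on $V_m$ by $\epsilon(\frac12,\pi,\psi)$.
\end{prop}
\begin{proof}
Let $v\in V_m$ be a unit vector. Put $f(g)=\langle gv,v\rangle$ and $\check f(g)=f(g^{-1})$. For a Schwartz function $\varphi$ on $M_n(F_\p)$ let $\zeta(s,\varphi,f)=\int_G\varphi(g)f(g)|\det g|^{s+(n-1)/2}dg$, where $K$ has volume one. By \cite[Theorem 3.3]{GJ} and (F1),
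\[
q^{m(s-1/2)}\,\frac{\zeta(1-s,\hat\varphi,\check f)}{L(1-s,\tilde\pi)}
=\epsilon(\tfrac12,\pi,\psi)\,\frac{\zeta(s,\varphi,f)}{L(s,\pi)},
\]
and both sides are Laurent polynomials in $q^{s}$. Here $\hat\varphi$ is the Fourier transform for $\psi(\tr XY)$.

Let $\varphi$ be the characteristic function of the integral matrices with last row in $x_0+\p^mL$. Then $\zeta(s,\varphi,f)$ is a power series in $q^{-s}$. Its constant term is the volume $\gamma=q^{-nm}(1-q^{-n})^{-1}$ of $K_1(\p^m)$. On the other hand $\hat\varphi(Xd^{-m})=q^{-nm}\psi(\varpi^{-m}X_{nn})1_{M_n(\oo)}(X)$. So the left side is a power series in $q^s$ with constant term
\[
q^{-nm}q^{nm/2}\int_K\psi(\varpi^{-m}k_{nn})\langle d^mk^{-1}v,v\rangle\,dk=\gamma\,\langle Wv,v\rangle.
\]
Comparing constant terms gives the result, as $V_m$ is a line.
\end{proof}

\section{Translation between the local and the global setting}\label{sec:global}

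The algebra $\cH_m$ preserves each term of \eqref{eq:global} and acts on it through the factor $\Pi_\p$, which is irreducible, unitary and generic. So the results of the previous section apply to cusp forms term by term.

For $n=2$, $F=\Q$ and $\omega=1$, Proposition~\ref{prop:coset} shows that $W$ is the Atkin--Lehner involution $W_{p^m}$. The operator $Q_p$ of \cite{BP} comes from the characteristic function of $K\setminus K_0(p)$. Their operator $S_{p^m,m-1}$ comes from that of $K_0(p^{m-1})$. In our notation, therefore,
\begin{alignat*}{3}
Q_p&=(p+1)S_0-1,&\qquad Q_p'&=(p+1)S_1-1&\qquad&(m=1),\\
S_{p^m,m-1}&=pS_0,& S_{p^m,m-1}'&=pS_1&&(m\ge2).
\end{alignat*}
This justifies Remark~\ref{rem:classical}.

For the lower bound in Theorem~\ref{thm:2} we need to know that cusp forms supply enough local components. The argument below is of a known type; compare \cite[\S16.3]{SV} and \cite[Appendix A]{ILM}. We write $\nu=|\det|$, and $\times$ for normalized parabolic induction.

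\begin{lem}\label{lem:glob}
Let $\pi$ be an irreducible tempered representation of $G$ with central character $\omega_\p$. There are cuspidal representations $\Pi_j$ with central character $\omega$ such that $\tr\Pi_{j,\p}(X)\to\tr\pi(X)$ for every $X\in C_c^\infty(G)$.
\end{lem}
\begin{proof}
Let $\phi_\p$ be a smooth function on $G$ with central character $\omega_\p$ and compact support modulo the center. Let $\Omega\subset G$ be compact. Complete $\phi_\p$ to a function $\phi=\phi_\p\otimes\phi^\p$ of the same kind on $\GL_n(\mathbb A_F)$, with central character $\omega$ and $\|\phi^\p\|=1$. At one finite place other than $\p$, choose the factor to be a supercuspidal matrix coefficient. Then $P(x)=\sum_{\gamma\in\PGL_n(F)}\phi(\gamma x)$ is cuspidal. Only finitely many $\gamma$ contribute when $\langle gP,P\rangle$ is unfolded for $g\in\Omega$. By shrinking the support at an archimedean place we exclude all $\gamma\ne1$, and then $\langle gP,P\rangle=\langle g\phi_\p,\phi_\p\rangle$ on $\Omega$.

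It follows that $L^2(G,\omega_\p)$, and hence $\pi$, is weakly contained in the cuspidal spectrum. So $\pi$ is a limit in the unitary dual of local components $\pi_j=\Pi_{j,\p}$, and $\|\pi(X)\|\le\liminf\|\pi_j(X)\|$ for all $X$. In particular, for large $j$ the $\pi_j$ have nonzero vectors fixed by one principal congruence subgroup.

Each $\pi_j$ has the form $I(s)=\tau_1\nu^{s_1}\times\dots\times\tau_k\nu^{s_k}$, with $\tau_i$ unitary discrete series and $|\operatorname{Re}s_i|\le\frac12-\frac1{n^2+1}$. This is the bound of Luo, Rudnick and Sarnak, extended to ramified places in \cite[\S3]{MS}. Up to unramified twists, only finitely many $\tau_i$ have vectors fixed by a given open subgroup \cite{Wa}. Passing to a subsequence, we may assume that the $\tau_i$ do not depend on $j$ and that the exponents converge to some $s$. The representation $I(s)$ is irreducible, because the real parts of its exponents differ by less than $1$ \cite[Theorem 9.7]{Ze}. The traces of $\pi_j$ converge to those of $I(s)$, so
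\[
\|\pi(X)\|^2\le\lim_j\tr\pi_j(X^*X)=\tr I(s)(X^*X).
\]
Thus every $X$ which kills $I(s)$ kills $\pi$. As both are irreducible, $\pi\cong I(s)$.
\end{proof}

\begin{cor}\label{cor:vanish}
For $X\in\cH_m$ the following are equivalent:
\begin{enumerate}
\item $X$ kills $\cA(\fN)$ for every $\fN$ with $\p^m\|\fN$;
\item $X$ kills every irreducible tempered representation with central character $\omega_\p$;
\item $X$ kills every smooth representation with central character $\omega_\p$.
\end{enumerate}
\end{cor}
\begin{proof}
If (1) holds then $X$ kills every $\Pi_\p$, and Lemma~\ref{lem:glob} applied to $X^*X$ gives (2). If (2) holds then $\int_{F_\p^\times}X(zg)\omega_\p(z)\,d^\times z=0$ for all $g$, by the Plancherel formula \cite{Wa}. This gives (3), which clearly implies (1).
\end{proof}

\section{Eigenspaces of the operators and the description of the new space}

\subsection{A description by $n$ operators}

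\begin{proof}[Proof of Theorem~\ref{thm:1}]
The statements about $W$ are Propositions~\ref{prop:W} and~\ref{prop:eps}. Let $(\pi,V)$ be as in Section~\ref{sec:generic}. If $c=m$, then $S=0$ on $V_m$, so (2) and (3) hold for every vector. It remains to show that for $c<m$ each of (2) and (3) forces a vector $v\in V_m$ to vanish.

By Proposition~\ref{prop:model} the images of the $\eta_i$ span $V_m$, so $\bigcap_i\ker\delta_i=0$. By Corollary~\ref{cor:kernels}, the operators $S_0,S_{-1},\dots,S_{1-n}$ have no common kernel. Conjugating by powers of $W$, we find that
\begin{equation}\label{eq:consec}
\text{any $n$ consecutive operators $S_k$ have common kernel $0$ in $V_m$.}
\end{equation}
This settles (2).

Now assume (3). By Lemma~\ref{lem:ops} and \eqref{eq:wedge}, $u\wedge\partial^kv=0$ for $k<n$. The identity
\[
\partial^{i+1}u\wedge\partial^kv=\partial(\partial^iu\wedge\partial^kv)-\partial^iu\wedge\partial^{k+1}v
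\]
shows by induction on $i$ that $\partial^iu\wedge\partial^kv=0$ for $i+k<n$. In particular $\partial^iu\wedge v=0$ for $i<n$.

The vectors $u,\partial u,\dots,\partial^{n-1}u$ are linearly independent. Indeed, let $f=P/D\in\cK_m$ be orthogonal to them. Then $z^if\perp u$ for $i<n$, so $f,zf,\dots,z^{n-1}f$ lie successively in $\cK_{m-1}$. Hence $\deg P<\dim\cK_m-n$, and as $\dim\cK_m\ge n$ such $f$ form a subspace of codimension $n$. A nonzero element of $\bigwedge^{n-1}\cK_m$ cannot have zero exterior product with each of $n$ independent vectors. Therefore $v=0$.
\end{proof}

\begin{remark}
By (3), an eigenform of the one operator $U_\p$ is $\p$-new if and only if its trace to level $\fN\p^{-1}$ vanishes. If $\omega_\p$ is unramified, Proposition~\ref{prop:coset} and \eqref{eq:consec} show that $U$ may be replaced in (3) by the double coset operator of $w_m$.
\end{remark}

\subsection{Reducing the number of operators}
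We recall some standard facts. The irreducible tempered representations of $G$ are the products $\tau_1\times\dots\times\tau_k$ of unitary discrete series, and they are generic. In such a product the conductor exponents add and the $L$-factors multiply. A unitary unramified twist of the Steinberg representation $\St_b$ of $\GL_b$, $b\ge1$, has conductor exponent $b-1$. It contributes one $\alpha_i$, of absolute value $q^{-b/2}$. All other unitary discrete series have $L$-factor $1$.

\begin{lem}\label{lem:h}
Let $\pi$ be irreducible and tempered, with central character $\omega_\p$ and $c<m$. Then $h\ge\mu-1$. If equality holds, then $|\Theta(0)|=q^{-t/2}$ for an integer $t$ with $n-2\le t\le n$.
\end{lem}
\begin{proof}
We have $h+1=(m-c)+(n-\ell)$. This is at least $3$ if $\ell\le n-2$. If $\ell=n$, then $\pi$ is unramified and $h+1=m$. If $\ell=n-1$, then all factors of $\pi$ but one are unramified characters. The remaining factor is either a ramified character or an unramified twist of $\St_2$. In the first case $c=a$ and $h+1=m-a+1$. In the second case $c=1$ and $h+1=m$. So $h+1\ge\mu$ always.

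Next, $|\Theta(0)|=\prod|\alpha_i|=q^{-t/2}$ with $\ell\le t\le n$. If $h=\mu-1$, then $h+1\le3$, and so $\ell\ge n-2$.
\end{proof}

\begin{prop}\label{prop:A}
In an irreducible tempered representation with central character $\omega_\p$, the eigenvalues of $A$ on $V_m$ lie in $\Sigma$.
\end{prop}
\begin{proof}
If $c\ge m$ then $A=0$, and if $\mu=1$ then $A$ is a projection. So let $c<m$ and $\mu\ge2$.

Let $x,y$ be unit vectors and put $\beta=|\langle x,y\rangle|$. The sum of the projections onto $\C x$ and $\C y$ has the eigenvalues $1+\beta$ and $1-\beta$, apart from zeros. The eigenvalues of the derivation $N_x+N_y$ are sums of subfamilies of these. Therefore
\begin{equation}\label{eq:two}
\text{the eigenvalues of $2-N_x-N_y$ lie in $\{0,\,1-\beta,\,1+\beta,\,2\}$.}
\end{equation}

By Lemma~\ref{lem:h} we have $h\ge1$, so we may take $u=z^{h-1}\Theta$ in Lemma~\ref{lem:ops}. If $\mu=2$, then $A=2-N_u-N_\one$.

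Let $\mu=3$. Then $h\ge2$, so $\one$ and $\partial u=z^{h-2}\Theta$ are unit vectors in $\cK_{m-1}$. The operator $A$ is the identity on the image of $S$ and preserves $\ker S$. The map $\phi\mapsto u\wedge\phi$ is an isometry of $\bigwedge^{r-1}\cK_{m-1}$ onto $\ker S$. Let $v=u\wedge\phi$. By \eqref{eq:wedge},
\[
\langle S_1v,v\rangle=\|\one\wedge u\wedge\phi\|^2=\|\one\wedge\phi\|^2.
\]
Since $S$ kills $u\wedge\partial\phi$, we have $\delta_1v=SUv=\kappa_1\,\partial u\wedge\phi$. Proposition~\ref{prop:key} with $i=1$ reads $SWv=\kappa_1^{-1}W_{m-1}\delta_1v$. Hence
\[
\langle S_{-1}v,v\rangle=\|SWv\|^2=\|\partial u\wedge\phi\|^2.
\]
By \eqref{eq:wedge} again, the restriction of $A$ to $\ker S$ corresponds to the operator $2-N_{\partial u}-N_\one$ on $\bigwedge^{r-1}\cK_{m-1}$.

In both cases \eqref{eq:two} applies with $x=z^{h-\mu+1}\Theta$ and $y=\one$. Thus $\beta=0$ if $h>\mu-1$, and $\beta=|\Theta(0)|$ if $h=\mu-1$. Lemma~\ref{lem:h} completes the proof.
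\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:2}(1)]
The operator $A$ is self-adjoint by its definition. By Proposition~\ref{prop:A} and Corollary~\ref{cor:vanish}, $\prod_{\lambda\in\Sigma}(A-\lambda)$ kills every $\cA(\fN)$ with $\p^m\|\fN$. Each term in $A$ is positive semidefinite, and so $\ker A$ is the common kernel of $\mu$ consecutive operators $S_k$. The common kernel of the stated conjugates of $A$ is then that of $\mu\lceil n/\mu\rceil\ge n$ consecutive $S_k$. All the $S_k$ kill the $\p$-new forms, and \eqref{eq:consec} gives the converse.
\end{proof}

\subsection{The number cannot be reduced further}

\begin{lem}\label{lem:tau}
Let $a<m$. There are integers $b,j\ge0$ with $b+j+1=\mu$, and an irreducible tempered representation $\tau$ of $\GL_b(F_\p)$ of conductor exponent $m-1-j$, such that either $b\ge1$ and $\tau$ has central character $\omega_\p$, or $b=0$ and $a=0$.
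\end{lem}
\begin{proof}
First let $m-a\le2$, and put $j=m-1-a$. If $a=0$, then $\mu=m$ and we take $b=0$. If $a\ge1$, then $\mu=m-a+1$ and we take $b=1$ and $\tau=\omega_\p$.

Now let $m-a\ge3$. Then $\mu=3$, and we take $b=2$ and $j=0$. By (F1), the trace of $e_{m-1}-2e_{m-2}+e_{m-3}$ on an irreducible tempered representation of $\GL_2$ is $1$ if the conductor exponent is $m-1$, and $0$ otherwise. Let $i_k$ be the index of $K_0(\p^k)$ in $\GL_2(\oo)$. Since $a\le m-3$, the Plancherel formula with central character $\omega_\p$ shows that the representations of conductor exponent $m-1$ have measure $i_{m-1}-2i_{m-2}+i_{m-3}$. This is positive because $i_{m-1}=q\,i_{m-2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:2}(2)]
We consider only representations with central character $\omega_\p$. By Corollary~\ref{cor:vanish}, $X_i$ satisfies one polynomial equation with simple roots in all of them. So there is a polynomial $Y_i$ in $X_i$ which acts on every $V_m$ as an idempotent with kernel $\ker(X_i-\lambda_i)$.

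For a representation $\pi$ of finite length, let $\rho_i(\pi)$ be the rank of $Y_i$, and let $\rho(\pi)$ be the rank of $e_m$. Then $0\le\rho_i\le\rho$. These ranks are traces, so they are additive in exact sequences. Being integers, they are also constant along continuous families of induced representations.

Let $\pi$ be irreducible and tempered. Apply Lemma~\ref{lem:glob} to the $Y_i$ and to $e_0,\dots,e_m$. It gives a cuspidal $\Pi$ such that all these operators have the same ranks in $\Pi_\p$ as in $\pi$. Use the hypothesis at the level $\fN$ with $\p^m\|\fN$ which agrees with the conductor of $\Pi$ away from $\p$. We obtain
\begin{equation}\label{eq:ranks}
\rho_i(\pi)=0\ \text{ if }c(\pi)=m,\qquad\sum_{i=1}^N\rho_i(\pi)\ge\rho(\pi)\ \text{ if }c(\pi)<m.
\end{equation}
Taking $\pi=\omega_\p\times1\times\dots\times1$ shows that $N\ge1$. We may therefore assume that $n>\mu$.

Take $b$, $j$ and $\tau$ from Lemma~\ref{lem:tau}, and put $l=n-b$, so that $l>j+1$. Let $\chi=1$ if $b\ge1$, and let $\chi$ be an unramified character with $\chi^n=\omega_\p$ if $b=0$. For $J\subset\{1,\dots,l-1\}$, cut the sequence of characters
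\[
\chi\nu^{(1-l)/2},\ \chi\nu^{(3-l)/2},\ \dots,\ \chi\nu^{(l-1)/2}
\]
after the $k$-th term for every $k\notin J$. Let $M_J$ be the product of $\tau$ and the twisted Steinberg representations attached to the resulting segments. By \cite[\S2]{Ze}, the principal series of $\GL_l$ induced from this sequence has $2^{l-1}$ distinct constituents. They can be indexed by the subsets $J'$ so that the product of Steinberg representations attached to $J$ contains exactly those with $J'\supset J$. Let $Z_{J'}$ be the product of $\tau$ and the constituent indexed by $J'$. In the Grothendieck group we then have
\begin{equation}\label{eq:groth}
[M_J]=\sum_{J'\supset J}[Z_{J'}].
\end{equation}

Multiply the real exponents of the factors of $M_J$ by a parameter going from $1$ to $0$. This keeps the central character fixed, and it deforms $M_J$ into an irreducible tempered representation of conductor exponent $m-1-j+|J|$. So (F1) and \eqref{eq:ranks} give
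\[
\begin{array}{lll}
|J|=j:&\rho(M_J)=n,&\sum_i\rho_i(M_J)\ge n,\\[2pt]
|J|=j+1:&\rho(M_J)=1,&\rho_i(M_J)=0\ \text{ for all }i,\\[2pt]
|J|\ge j+2:&\rho(M_J)=0.&
\end{array}
\]
By \eqref{eq:groth} it follows that $\rho_i(Z_{J'})=0$ for $|J'|>j$. It also follows that $\rho(Z_{J'})$ is $1$ for $|J'|=j+1$ and $0$ for $|J'|\ge j+2$.

Now fix $J$ with $|J|=j$. It lies in $l-1-j$ subsets of size $j+1$. Hence for each $i$,
\[
\rho_i(M_J)=\rho_i(Z_J)\le\rho(Z_J)=n-(l-1-j)=b+j+1=\mu.
\]
Summing over $i$ gives $n\le N\mu$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:proj}]
The listed cases are exactly those with $n\le\mu$. In these cases the space of $\p$-new forms is $\ker A$ by Theorem~\ref{thm:2}(1), and the formula follows. Conversely, a projection onto the $\p$-new forms has finite spectrum and has them as its $1$ eigenspace. Theorem~\ref{thm:2}(2) then gives $n\le\mu$.
\end{proof}

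\section{Decomposition of the old space}

In this section we prove Theorem~\ref{thm:3}. For $n=2$ its summands are the classical spaces of forms $f(tz)$ with $f$ new of lower level, which were described as eigenspaces in \cite[Section 6]{BP}. We begin with the local statement.

\begin{prop}\label{prop:basis}
Let $(\pi,V)$ be irreducible, unitary and generic, with conductor exponent $c\le m$ and new vector $v_0$. The operators \eqref{eq:words}, applied to $v_0$, give a basis of $V_m$.
\end{prop}
\begin{proof}
There are $\binom{m-c+n-1}{n-1}=\dim V_m$ such vectors, so it is enough to show that they span. We may assume that $m>c$. Taking orthogonal complements in Corollary~\ref{cor:kernels} gives, for $0\le k\le n$,
\[
O_m^k:=\sum_{0\le i<k}\eta_iV_{m-1}=\sum_{0\le i<k}W_m^{-i}V_{m-1}.
\]
Put $J_m^k=W_m^{-1}O_m^k$. Then $J_m^0=0$, and $J_m^n=V_m$ by Proposition~\ref{prop:model}. The second expression for $O_m^k$ shows that
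\begin{equation}\label{eq:J1}
W_mJ_m^{k+1}=V_{m-1}+J_m^k\qquad(0\le k<n).
\end{equation}
Suppose that $m-1>c$. The matrix $d$ commutes with the $\eta_i$ and maps $V_{m-2}$ into $V_{m-1}$. So Proposition~\ref{prop:W} gives $W_mJ_{m-1}^k=d\,O_{m-1}^k\subset O_m^k$, that is,
\begin{equation}\label{eq:J2}
J_{m-1}^k\subset J_m^k.
\end{equation}

Let $C_m^i$ be the span of the vectors $W_m^{k_m}\cdots W_{c+1}^{k_{c+1}}v_0$ with $k_j\ge0$ and $\sum k_j\le i$. Then $C_m^{-1}=0$, and for $i\ge0$ we have $C_c^i=V_c$ and $C_m^i=C_{m-1}^i+W_mC_m^{i-1}$. We claim that
\[
V_m=C_m^i+J_m^{n-1-i}\qquad(m>c,\ -1\le i\le n-1).
\]
We use induction on $m$, and for fixed $m$ on $i$. The case $i=-1$ says that $J_m^n=V_m$. For $i\ge0$, apply $W_m$ to the claim for $i-1$. By \eqref{eq:J1} we get
\[
V_m=W_mC_m^{i-1}+V_{m-1}+J_m^{n-1-i}.
\]
Moreover $V_{m-1}\subset C_{m-1}^i+J_m^{n-1-i}$. This is clear if $m-1=c$, and otherwise it follows from the claim for $m-1$ and \eqref{eq:J2}. The claim is proved, and its case $i=n-1$ is the proposition.
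\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:3}]
Each $W_j$ is unitary on $V_j$, so an operator $B$ as in \eqref{eq:words} satisfies $B^*B=e_c$. This gives the first assertion. The decomposition follows from Proposition~\ref{prop:basis}, applied to each term of \eqref{eq:global} at each prime dividing $\fN$.

It remains to describe the summands. Fix a prime $\p$ and a factor $B$ as in \eqref{eq:words}. For $0\le k\le n-1$ put
\[
E_k=e_c-W_c^k\,e_{c-1}W_c^{-k},
\]
so that $E_k=e_0$ when $c=0$. In any local component $(\pi,V)$, the operator $BE_kB^*$ is the orthogonal projection onto $BE_kV_c$. As $B$ is injective on $V_c$, the orthogonal projections
\[
e_m-BE_kB^*\in\cH_m,\qquad0\le k\le n-1,
\]
have common kernel $B\big(\bigcap_kE_kV_c\big)$ in $V_m$. By the proof of Theorem~\ref{thm:1}, this is $BV_c$ if $\pi$ has conductor exponent $c$, and zero otherwise. Intersecting over the primes dividing $\fN$ gives the required summand.
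\end{proof}

\end{document}
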